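\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}

\title{Contact corks and K\"ahler decompositions of 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two homeomorphic closed simply-connected smooth $4$--manifolds differ by regluing a contractible Stein domain with a contact involution of its boundary. Moreover, the two manifolds split into the same two Stein domains, glued by contactomorphisms that differ by an involution. One piece is simply-connected. The other is contractible if $b_2^-$ is even and is a homotopy circle if $b_2^-$ is odd, in which case it cannot be contractible. As a consequence, every homotopy $4$--sphere is the double of a contractible Stein domain twisted by a contactomorphism.
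\end{abstract}

\maketitle

\section{Introduction}

Baykur's K\"ahler decomposition theorem \cite{Ba} presents every closed oriented smooth $4$--manifold as $X_+\cup -X_-$, where $X_+$ and $X_-$ are compact Stein surfaces glued by a contactomorphism of their boundaries. Like a Heegaard splitting, this describes a manifold by two pieces and a gluing map. However, the topology of the pieces is not controlled, and they change from one manifold to the next. Our aim is to show that, for simply-connected manifolds, one piece can be made contractible or nearly so, and that the difference between any two smooth structures can be moved entirely into the gluing contactomorphism.

The smooth counterpart of this statement is the cork theorem of Curtis, Freedman, Hsiang and Stong \cite{CFHS} and Matveyev \cite{M}, which grew out of an example of Akbulut \cite{A}. It says that homeomorphic closed simply-connected $4$--manifolds differ by regluing a compact contractible submanifold. Akbulut and Matveyev \cite{AM} showed that the cork and its complement can be made Stein. Their construction does not match the contact structures on the two sides, and the regluing map need not preserve either of them. In fact, a standard way to see that a cork twist is nontrivial is to show that it moves the contact structure; see Akbulut and Karakurt \cite{AK}. Baykur matched the contact structures for a single manifold by trading Lefschetz handles between the sides, which gives up the homotopy types of the pieces. Breen \cite{Br} later extended that theorem to higher dimensions. In another direction, Akhmedov, Etnyre, Mark and Smith \cite{AEMS} found homeomorphic but nondiffeomorphic Stein fillings of a fixed contact manifold.

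We first prove the cork theorem in the contact category: any two homeomorphic closed simply-connected $4$--manifolds differ by regluing a contractible Stein domain with an involution that preserves its boundary contact structure (Theorem~\ref{cork}). The main ingredient is a construction of matching Stein structures on the two ends of the nontrivial part of a $5$--dimensional cobordism (Proposition~\ref{proto}). It needs no assumption on the fundamental group, and shows that any two closed oriented $4$--manifolds with equal Euler characteristic and signature differ by an exchange of Stein fillings (Corollary~\ref{general}).

We then make the complement of the cork Stein as well, with the same contact boundary (Theorem~\ref{decomposition}). Thus the two manifolds have K\"ahler decompositions with identical pieces $X_+$ and $X_-$. The piece $X_-$ is simply-connected, and $X_+$ is contractible whenever the parity of $b_2^-$ allows it. This appears to be new even for a single manifold. We deduce that every homotopy $4$--sphere is obtained by gluing a contractible Stein domain to itself by a contactomorphism (Corollary~\ref{sphere}).

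Although all the contact structures in these statements are tight, we build them from overtwisted ones. The overtwisted $3$--sphere contains a Legendrian unknot on which Legendrian surgery gives the tight $S^1\times S^2$. Two copies of this knot can be made to clasp each other in any pattern, and for either copy, carving a disk along it and attaching a handle along the other yields a Stein domain. Section~\ref{links} develops this device. It is a Legendrian form of the handle trading in \cite{AM,Ba}, and our use of overtwisted structures to match boundaries follows Etnyre and Fuller \cite{EF}.

\section{Preliminaries}

Manifolds are smooth, compact and oriented, and homeomorphisms preserve orientation. Contact structures are positive and cooriented, and contactomorphisms preserve the coorientation.

A \emph{filling} of a closed $3$--manifold $Y$ is a $4$--manifold $W$ with an identification $\partial W=Y$. Two fillings determine a closed manifold $W\cup -W'$. If $\tau$ is an orientation preserving diffeomorphism of $Y$, then $W^\tau$ denotes $W$ with its boundary identification composed with $\tau$. A \emph{$2$--handlebody} is a connected $4$--manifold built from handles of index at most two. We write $H_L$ for the $2$--handles attached along a framed link $L$.

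\subsection{Stein domains}

We use $\tb$ both for the contact framing of a Legendrian knot and, when it is defined, for the Thurston--Bennequin number.

\begin{theorem}[Eliashberg \cite{El2}, Weinstein \cite{We}, Gompf \cite{Go}]\label{stein}
Attaching a $1$--handle to a Stein domain, or a $2$--handle along a Legendrian knot with framing $\tb-1$, gives a Stein domain. Its contact boundary is obtained by contact connected sum or by Legendrian surgery, respectively.
\end{theorem}

We call these \emph{Weinstein handles}. They can be attached to any contact $3$--manifold, filled or not, and the resulting cobordism is almost-complex. If the contact planes are trivialized along the level to which the $2$--handles are attached, then $c_1$ of these handles is represented by the cochain of rotation numbers \cite[Proposition~2.3]{Go}.

A contact involution $\tau$ of $Y$ extends over Weinstein handles in two situations. If the attaching region of a handle is disjoint from its image under $\tau$, we attach a handle along each, and $\tau$ interchanges them. If $p\ne\tau(p)$, we can also attach a single $1$--handle with feet at $p$ and $\tau(p)$. Indeed, Weinstein's model of this handle in $\R^4$ is invariant under $(x_1,y_1,x_2,y_2)\mapsto(-x_1,-y_1,x_2,y_2)$, which interchanges its feet. In both cases $\tau$ extends to a diffeomorphism of the cobordism $K$ that is a contact involution of the new boundary. We keep the name $\tau$ for it, so that
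\begin{equation}\label{equivariant}
W^\tau\cup K\cong (W\cup K)^\tau
\end{equation}
as fillings.

\subsection{Overtwisted contact structures}\label{ot}

If a plane field $\xi$ with $c_1(\xi)=0$ consists of the complex tangencies along the boundary of an almost-complex $4$--manifold $W$, its Gompf invariant is
\[
d_3(\xi)=\tfrac14\bigl(c_1(W)^2-3\sigma(W)-2\chi(W)\bigr).
\]

\begin{theorem}[Eliashberg \cite{El1}, Gompf \cite{Go}]\label{classification}
Let $Y$ be closed and connected with $H^2(Y;\Z)$ torsion-free. Two overtwisted contact structures on $Y$ with $c_1=0$ and equal $d_3$ are isotopic.
\end{theorem}

Take a Legendrian knot in the standard contact $S^1\times S^2=\partial(S^1\times D^3)$ that is smoothly isotopic to $S^1\times\{pt\}$, and attach a $2$--handle along it with framing $\tb+1$. The result is $D^4$, and the cocore is a trivial disk $D_U$ bounded by an unknot $U$. Contact $(+1)$--surgery equips $S^3=\partial D^4$ with a contact structure $\xi_*$ in which $U$ is Legendrian. Legendrian surgery on $U$ undoes this operation (Ding--Geiges \cite{DG}) and returns the standard $S^1\times S^2$. Hence $\tb(U)=1$, and $\xi_*$ is overtwisted by the Bennequin inequality. The knot $U$ is one of the exceptional unknots of Eliashberg and Fraser \cite{ElF}. We put $\delta=d_3(\xi_*)+\frac12$. Connected sum with $(S^3,\xi_*)$ adds $\delta$ to $d_3$.

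\subsection{Handles and h--cobordisms}

The middle level of an h--cobordism gives the following description of homeomorphic manifolds; see \cite[Section~9.2]{GS}.

\begin{theorem}[Wall \cite{Wa}]\label{wall}
Let $X_0$ and $X_1$ be closed simply-connected $4$--manifolds with isomorphic intersection forms. There is a closed simply-connected $4$--manifold $Z$ containing two families $A=A_1\sqcup\dots\sqcup A_n$ and $B=B_1\sqcup\dots\sqcup B_n$ of embedded oriented spheres with trivial normal bundles, such that $A_i\cdot B_j=\delta_{ij}$, surgery on $A$ gives $X_0$, and surgery on $B$ gives $X_1$.
\end{theorem}

Homotopic circles in a $4$--manifold are isotopic, and every free basis of the fundamental group of a $1$--handlebody is dual to a system of $1$--handles. Therefore $2$--handles attached to a $5$--dimensional $1$--handlebody along part of a free basis cancel $1$--handles, whatever their framings. Likewise, surgery on a free basis of $\pi_1(\#^r S^1\times S^3)$ gives $S^4$.

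\begin{lemma}\label{common}
Let $W$ and $W'$ be fillings of a connected $Y$, and let $K$ be a cobordism built on $Y$ from $1$-- and $2$--handles. Then $(W\cup K)\cup-(W'\cup K)$ is obtained from $W\cup -W'$ by adding one summand $S^1\times S^3$ for each $1$--handle and doing surgery on the attaching circles of the $2$--handles.

In particular, suppose that $W\cup -W'$ is simply-connected and that $K$ consists of a $1$--handle and a $2$--handle running over it algebraically once. Then the closed manifold does not change.
\end{lemma}

\begin{proof}
Multiply the handles of $K$ by an interval and attach them to the top of $(W\cup -W')\times I$ along a collar of $Y$. The new upper boundary has both of the stated descriptions. In the special case the attaching circle generates $\pi_1\cong\Z$, so it is isotopic to the core of the summand $S^1\times S^3$.
\end{proof}

\section{Stein links}\label{links}

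Let $W$ be a filling of $Y$, and let $a\subset Y$ be a link bounding disjoint disks $D_a$ in $W$. We write $W_a$ for the exterior of these disks. Its boundary is the result of surgery on $a$ with the framing induced by $D_a$. If $b$ is a framed link disjoint from $a$, we put
\[
W(a|b)=W_a\cup H_b .
\]
An isotopy of $a$ in $Y$ drags the disks along in a collar and does not change $W_a$.

\begin{definition}
Let $\xi$ be a contact structure on $Y$. A Legendrian link $a$, together with its disks, is a \emph{Stein link} for $(W,\xi)$ if the disks induce the framing $\tb-1$, and $W_a$ is a Stein filling of the contact manifold obtained by Legendrian surgery on $a$.
\end{definition}

The basic example is the unknot $U$, which is a Stein link for $(D^4,\xi_*)$. Being a Stein link is preserved by Legendrian isotopy. By Theorem~\ref{stein}, it is also preserved by attaching Weinstein handles away from the link, and in particular by boundary connected sums.

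\begin{lemma}\label{exchange}
Let $W$ and $W'$ be fillings of $Y$, and let $a$ and $b$ be disjoint links in $Y$ that bound disks in $W$ and $W'$ respectively, and are framed by them.
\begin{enumerate}
\item $W(a|b)\cup -W'(b|a)\cong W\cup -W'$.
\item If $a$ is a Stein link for $(W,\xi)$ and $b$ is Legendrian with framing $\tb-1$, then $W(a|b)$ is a Stein filling of the Legendrian surgery on $a\cup b$.
\end{enumerate}
In particular, if both $a$ and $b$ are Stein links for the same $\xi$, then $W(a|b)$ and $W'(b|a)$ are Stein fillings of the same contact manifold.
\end{lemma}

\begin{proof}
For (1), move a neighborhood of $D_a$ to the side of $W'$, and a neighborhood of $D_b$ to the side of $W$. Part (2) is Theorem~\ref{stein}.
\end{proof}

The usefulness of this lemma comes from the fact that $a$ and $b$ may be isotoped independently, and hence through each other.

Let $m$ be a small Legendrian meridian of a component of $a$ which is a standard unknot with $\tb=-1$ in a Darboux ball. Join $m$ to a component of $b$ by a Legendrian arc, and form the Legendrian connected sum along this arc (see \cite{EH}). The arc can be chosen $C^0$--close to any given path. Either orientation of $m$ can be used, by letting the arc approach $m$ from the appropriate side. We call this a \emph{finger move} of $b$ around $a$. If $a$ is ignored, it is a connected sum with the standard unknot, so it is a Legendrian isotopy of $b$ in $Y$.

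\begin{lemma}\label{finger}
Let $a$ and $b$ be disjoint Legendrian links in a connected contact manifold $Y$. For each component $b_j$, let $\gamma_j$ be a loop in $Y\setminus a$ that is freely homotopic to $b_j$ in $Y$. After a Legendrian isotopy of $b$ in $Y$, each $b_j$ is freely homotopic to $\gamma_j$ in $Y\setminus a$.
\end{lemma}

\begin{proof}
The kernel of $\pi_1(Y\setminus a)\to\pi_1(Y)$ is normally generated by the meridians of $a$. A finger move multiplies the class of $b_j$ by any prescribed conjugate of a meridian or of its inverse.
\end{proof}

A single disk suffices to correct arbitrary framings.

\begin{lemma}\label{realize}
Let $V$ be a Stein filling of a connected contact manifold $(Y,\xi)$, let $L\subset Y$ be a framed link, and put $W=V\cup H_L$.
\begin{enumerate}
\item There are an overtwisted contact structure $\eta$ on $\partial W$ and a knot $U$ which is a Stein link for $(W,\eta)$. The exterior $W_U$ is obtained from $V$ by attaching one Weinstein $1$--handle, and then Weinstein $2$--handles along a link homotopic to $L$ in $Y\# S^1\times S^2$. All these data can be chosen independently of the filling $V$.
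\item Suppose that $V$ is a $1$--handlebody with its standard Stein structure, and that $c\in H^2(W;\Z)$ is a lift of $w_2(W)$ which vanishes on $\partial W$. Then we can also arrange that
\[
c_1(\eta)=0,\qquad d_3(\eta)=\tfrac14\bigl(c^2-3\sigma(W)-2\chi(W)\bigr)+\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $V$ by $V\natural D^4$, with the contact structure $\xi\#\xi_*$ on its boundary and the Stein link $U$. The boundary contains arbitrarily many disjoint overtwisted disks away from $L$. Approximate $L$ by a Legendrian link. A stabilization changes $(\tb,\rot)$ by $(-1,\pm1)$, and a connected sum with the boundary of an overtwisted disk changes it by $(+1,\pm1)$. Neither changes the smooth link type. We can therefore make the given framing equal to $\tb-1$, while avoiding one overtwisted disk, and we can change each rotation number by any even integer.

By Lemma~\ref{finger}, after a Legendrian isotopy this link is disjoint from $U$ and homotopic to the original $L$ in the complement of $U$. Let $\eta$ be the result of Legendrian surgery on it. Then $\eta$ is overtwisted, and (1) follows.

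In case (2), the complement of $D^4$ in $W$ consists of Weinstein handles attached to $(S^3,\xi_*)$. Its first Chern class is a lift of $w_2$. Any two lifts differ by twice a class, and every class is represented by a cochain on the $2$--handles. So we can choose the rotation numbers to make $c_1=c$. To get the formula for $d_3$, fill $(S^3,\xi_*)$ with any almost-complex manifold.
\end{proof}

\section{Stein structures on protocorks}

Let $Z$ be a closed connected $4$--manifold. Let $A$ and $B$ be transverse families in $Z$, each consisting of $n\ge1$ disjoint embedded oriented spheres with trivial normal bundles. Assume that for each $i$ the set $A_i\cap B_i$ contains a positive intersection point, and fix one. We call the remaining points of $A\cap B$ \emph{extra}, and let $r$ be their number.

Let $M$ be a regular neighborhood of the union of $A\cup B$ with $n-1$ arcs, the $i$th of which joins $A_i$ to $A_{i+1}$. Surgery on $A$ and surgery on $B$ turn $M$ into two fillings $P_0$ and $P_1$ of $\partial M$. For an h--cobordism, these are essentially the \emph{protocorks} studied by Ladu \cite{La}.

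\begin{proposition}\label{proto}
The manifolds $P_0$ and $P_1$ are Stein fillings of the same contact structure on $\partial M$. Furthermore, $P_1\cup -P_0\cong\#^r S^1\times S^3$.
\end{proposition}

\begin{proof}
Let $U'$ be a Legendrian push-off of $U$ in $(S^3,\xi_*)$. It is Legendrian isotopic to $U$, so it is also a Stein link for $(D^4,\xi_*)$. Since $\tb(U)=1$, the union $U\cup U'$ is a positive Hopf link. The trivial disks bounded by its components can be taken to be two coordinate disks in $D^4$.

Form the boundary connected sum of $n$ copies of $(D^4,\xi_*)$, and let $a_i$ and $b_i$ be the copies of $U$ and $U'$ in the $i$th summand. For each extra point $p\in A_i\cap B_j$, attach a Weinstein $1$--handle away from these links. Then make a finger move of $b_j$ around $a_i$, with the sign of $p$, along an arc that runs once over this handle and over no other.

We obtain a $1$--handlebody $T\cong\natural^r S^1\times D^3$, a contact structure on $\partial T$, and disjoint Legendrian links $a=\bigcup a_i$ and $b=\bigcup b_j$. Both are Stein links for $T$, because the finger moves are Legendrian isotopies of $b$.

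We claim that $T\cup H_a\cup H_b\cong M$. Each of the new $1$--handles is crossed by a single finger, so we can smoothly slide its feet along that finger until they lie next to $b_j$ and $a_i$. The finger move then replaces $D_{b_j}$ with its boundary sum, through the handle, with a small disk transverse to $D_{a_i}$. This is the usual handle description of a plumbing \cite[Section~6.1]{GS}. Thus $T\cup H_a\cup H_b$ is a regular neighborhood of $n-1$ arcs and of the spheres obtained by capping $D_a$ and $D_b$ with the cores of the $2$--handles.

These spheres have trivial normal bundles, since the handles are attached with the disk framings. They have the same signed intersection pattern as $A\cup B$. Hence there is a diffeomorphism to $M$ that takes them to $A$ and $B$.

Surgery on the spheres $A$ removes the handles $H_a$ together with a neighborhood of $D_a$, and leaves the boundary unchanged. Therefore $P_0=T(a|b)$, and similarly $P_1=T(b|a)$. By Lemma~\ref{exchange}, both are Stein fillings of the Legendrian surgery on $a\cup b$, and $P_1\cup -P_0\cong T\cup -T$.
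\end{proof}

\begin{corollary}\label{general}
Let $X_0$ and $X_1$ be closed connected $4$--manifolds with the same Euler characteristic and signature. Then $X_1$ is obtained from $X_0$ by replacing an embedded Stein domain with another Stein filling of the same contact manifold.
\end{corollary}

\begin{proof}
The manifolds are cobordant. Choose a cobordism without $0$-- and $5$--handles, and use surgery to trade its $1$--handles for $3$--handles and its $4$--handles for $2$--handles. As $\chi(X_0)=\chi(X_1)$, there are equally many $2$-- and $3$--handles, and we may assume there is at least one of each. Let $A$ and $B$ be the belt spheres and attaching spheres in the middle level. After an isotopy of $B$, each $A_i\cap B_i$ contains a positive point, and Proposition~\ref{proto} applies.
\end{proof}

For h--cobordisms we will need loops that kill the fundamental groups of $P_0$ and $P_1$ at the same time.

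\begin{lemma}\label{loops}
Suppose that $A_i\cdot B_j=\delta_{ij}$. There are loops $\ell_1,\dots,\ell_r$ in $\partial M$ with the following properties.
\begin{enumerate}
\item For $i=0,1$, attaching $2$--handles to $P_i\times I$ along these loops, with any framings, gives $D^5$.
\item They represent a free basis of $\pi_1(P_1\cup -P_0)$ and a basis of $H_1(\partial M;\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extra points of each $A_i\cap B_j$ can be grouped in pairs of opposite signs. In the construction above, we place the two fingers of each pair at consecutive positions on both $b_j$ and $a_i$.

The exterior $T_a$ is a $1$--handlebody, with free fundamental group $F_a=\pi_1(\partial T\setminus a)$. This group has a basis consisting of meridians $\alpha_i$ of the $a_i$ and of loops $x_p$, one for each extra point, where $x_p$ follows the finger belonging to $p$. With suitable base paths included in $x_p$, the curve $b_j$ represents
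\[
\Bigl(\prod_p x_p\,\alpha_{i(p)}^{\pm1}\,x_p^{-1}\Bigr)\alpha_j .
\]
Here the product runs over the extra points $p\in A_{i(p)}\cap B_j$, in their order along $b_j$, and the exponents are their signs. When the $x_p$ are killed, this word reduces to $\alpha_j$.

The subgroup generated by the $x_p$ maps isomorphically to $\pi_1(T)$. Let $s_a\colon\pi_1(T)\to F_a$ be the inverse map, and let $e_1,\dots,e_r$ be any free basis of $\pi_1(T)$. Attach $2$--handles to $P_0\times I$ along $s_a(e_1),\dots,s_a(e_r)$. They cancel the $1$--handles $x_p$, after which the handles $b_j$ cancel the $\alpha_j$. The result is $D^5$.

The smooth plumbing picture is symmetric in $a$ and $b$. Hence there is a section $s_b\colon\pi_1(T)\to F_b=\pi_1(\partial T\setminus b)$ with the same property for $P_1$.

The group $\pi_1(\partial T\setminus(a\cup b))$ maps onto $F_a$ by killing the meridians of $b$, and onto $F_b$ by killing those of $a$. Killing both gives $\pi_1(T)$. Its image in $F_a\times F_b$ therefore contains every pair of elements with the same image in $\pi_1(T)$. Choose $\ell_k\subset\partial T\setminus(a\cup b)$ mapping to $(s_a(e_k),s_b(e_k))$. This proves (1).

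The $\ell_k$ represent the basis $e_k$ of $\pi_1(T\cup -T)=\pi_1(P_1\cup -P_0)$. Finally, the intersection form of $M$ is unimodular, so $H_1(\partial M)\cong H_1(M)=H_1(T)$. This proves (2).
\end{proof}

\section{Cork theorem}

To enlarge the protocorks to contractible manifolds, we borrow the handle argument from the smooth cork theorem \cite{CFHS,M}. We include it in the form we need, following Kirby \cite{K} and Melvin and Schwartz \cite{MS}.

\begin{lemma}\label{trade}
Let $E$ be a simply-connected $4$--manifold with connected boundary $-Y$, and let $\ell_1,\dots,\ell_r$ be loops that form a free basis of $H_1(Y;\Z)$. Then $E=K\cup -N$, where $N$ is a simply-connected $2$--handlebody and $K$ is built on a collar of $Y$ from $k$ $1$--handles and $r+k$ $2$--handles, for some $k$. In the level above the $1$--handles, the attaching circles of these $2$--handles are homotopic to $\ell_1,\dots,\ell_r$ and to the generators $y_1,\dots,y_k$ given by the $1$--handles.
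\end{lemma}

\begin{proof}
Choose a handle decomposition of $E$ relative to $Y$, with no $0$--handle and one $4$--handle. Let $G$ be the fundamental group of the level above the $1$--handles. Let $F$ be the free fundamental group of the union of the $3$-- and $4$--handles. Each $2$--handle $h$ has an attaching word $w(h)\in G$, and a dual word $w^*(h)\in F$ given by its belt circle. As $E$ is simply-connected, the attaching words normally generate $G$ and the dual words normally generate $F$.

Sliding $h$ over $h'$ multiplies $w(h)$ by a conjugate of $w(h')^{\pm1}$ and $w^*(h')$ by a conjugate of $w^*(h)^{\mp1}$. No other word changes. The two conjugating elements can be prescribed independently. Indeed, they are determined by the sliding arc in the complement of the attaching circles. The fundamental group of this complement maps onto $G$ by killing meridians and onto $F$ by killing longitudes. Killing both gives $\pi_1(E)=1$, so it maps onto $G\times F$.

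We add handles in two steps. First, for each free generator $z$ of $F$, introduce a canceling pair of index $1$ and $2$. Slide old $2$--handles over the new one until its dual word is $z$. Its attaching word remains the generator of the new $1$--handle.

Second, for each $\ell_i$ and for each of the old $1$--handles, introduce a canceling pair of index $2$ and $3$. Slide the new $2$--handle over those present before this step, until its attaching word is $\ell_i$ or the generator of that $1$--handle. Its dual word remains a new free generator of $F$.

Let $K$ consist of the collar, all $1$--handles, and the $2$--handles introduced in these two steps. The dual words of these $2$--handles normally generate $F$. The remaining handles, turned upside down, form a $2$--handlebody $N$, and $\pi_1(N)$ is the quotient of $F$ by their dual words.

The attaching circles in $K$ form a basis for the first homology of their level. So $\partial N$ is a homology sphere, and $H_1(N)=0$. After slides among the $2$--handles of $N$, every free generator of $F$ agrees modulo $[F,F]$ with the dual word of one of them.

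Now slide a $2$--handle $h$ of $K$ twice over a $2$--handle $h'$ of $N$, with opposite signs and the same conjugating element in $G$. This leaves $w(h)$ unchanged, and multiplies $w^*(h')$ by
\[
u\,w^*(h)\,u^{-1}\cdot v\,w^*(h)^{-1}v^{-1}
\]
for any chosen $u,v\in F$. These elements generate a normal subgroup modulo which the words $w^*(h)$, for $h$ in $K$, are central. As those words normally generate $F$, this subgroup is $[F,F]$. We can therefore make every free generator of $F$ equal to a dual word of $N$, and then $\pi_1(N)=1$.
\end{proof}

\begin{theorem}\label{cork}
Let $X_0$ and $X_1$ be homeomorphic closed simply-connected $4$--manifolds. There are a contractible Stein domain $C$, an involution $\tau$ of $\partial C$ which preserves its contact structure, and a simply-connected $2$--handlebody $N$, such that
\[
X_0\cong C\cup -N,\qquad X_1\cong C^\tau\cup -N .
\]
Furthermore, $C^\tau\cup -C\cong S^4$.
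\end{theorem}

\begin{proof}
Take $Z$, $A$ and $B$ as in Theorem~\ref{wall}, with $n\geq1$. We first use Casson's trick \cite{Ca} to make $Z\setminus(A\cup B)$ simply-connected.

Both $Z\setminus A$ and $Z\setminus B$ are simply-connected. So $\pi_1(Z\setminus(A\cup B))$ is generated by finitely many conjugates of meridians of $A$, and also by finitely many conjugates of meridians of $B$. Pushing a finger of $B$ through $A$ adds a relation saying that a chosen element of the first set commutes with a chosen element of the second. After finitely many such isotopies of $B$, the group is abelian. It is then trivial, because the intersection matrix of $A\cup B$ is unimodular and so the first homology of the complement vanishes.

Let $M$, $P_0$ and $P_1$ be as in the previous section. The exterior $E$ of $M$ is simply-connected, and $X_i=P_i\cup E$. Apply Lemma~\ref{trade} to the loops of Lemma~\ref{loops} to get $E=K\cup -N_1$. Put $W_i=P_i\cup K$. Then $X_i=W_i\cup -N_1$, and $W_i\times I\cong D^5$ by Lemma~\ref{loops}(1). In particular $Y_1=\partial W_0=\partial W_1$ is a homology sphere.

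Next we make these manifolds Stein. By Proposition~\ref{proto}, attaching the $1$--handles of $K$ to $P_0$ and $P_1$ gives two Stein fillings of one contact manifold. Apply Lemma~\ref{realize}(1) to the attaching link of the $2$--handles of $K$. We get an overtwisted contact structure $\eta$ on $Y_1$ and a knot $U$ which is a Stein link for both $(W_0,\eta)$ and $(W_1,\eta)$.

Since $\eta$ is overtwisted, it contains a Legendrian unknot $b$ with $\tb(b)=1$. By Lemma~\ref{finger}, we may assume that $b$ is disjoint from $U$ and links it algebraically once. It bounds a trivial disk in $N_1$, which induces the framing $0=\tb(b)-1$. Set
\[
C_i=W_i(U|b),\qquad N_2=N_1(b|U).
\]
By Lemma~\ref{exchange}, $C_0$ and $C_1$ are Stein fillings of the same contact manifold $(Y_2,\xi_2)$, and $X_i\cong C_i\cup -N_2$. The manifold $N_2$ is obtained from $N_1\natural S^1\times D^3$ by attaching a $2$--handle along a generator of its fundamental group. So it is a simply-connected $2$--handlebody.

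By construction, $C_i=P_i\cup K'$ for a cobordism $K'$ independent of $i$. It has the $1$--handles $y_1,\dots,y_k$ and one more, say $\mu$. Its $2$--handles are attached along curves homotopic to $\ell_1,\dots,\ell_r,y_1,\dots,y_k$, and along $b$.

Without the last $2$--handle, $C_i\times I$ is $S^1\times D^4$ by Lemma~\ref{loops}(1). Its fundamental group is generated by $\mu$, and $b$ represents a generator. Hence $C_i\times I\cong D^5$. In particular $C_i$ is contractible, and
\[
C_0\cup -C_0\cong S^4 .
\]
By Lemma~\ref{common} and Proposition~\ref{proto}, the manifold $C_1\cup -C_0$ is obtained from $\#^{r+k+1}S^1\times S^3$ by surgery on the same curves. By Lemma~\ref{loops}(2), the first $r+k$ surgeries leave $S^1\times S^3$, in which $b$ is a generator. Thus also
\[
C_1\cup -C_0\cong S^4 .
\]

We finish with Matveyev's trick \cite{M}. The boundary of $C_0\sqcup C_1$ consists of two copies of $(Y_2,\xi_2)$. Let $\tau$ interchange them, and attach a $\tau$--invariant Weinstein $1$--handle. This gives a contractible Stein domain $C=C_0\natural C_1$ with a contact involution $\tau$ of its boundary, and $C^\tau=C_1\natural C_0$ by \eqref{equivariant}. With $N=N_2\natural C_0$ we obtain
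\begin{align*}
C\cup -N&\cong X_0\,\#\,(C_1\cup -C_0)\cong X_0,\\
C^\tau\cup -N&\cong X_1\,\#\,(C_0\cup -C_0)\cong X_1,\\
C^\tau\cup -C&\cong (C_1\cup -C_0)\,\#\,(C_0\cup -C_1)\cong S^4. \qedhere
\end{align*}
\end{proof}

\section{Decomposition theorem}

By a \emph{K\"ahler decomposition} of $X$ we mean a splitting $X=X_+\cup -X_-$ in which $X_+$ and $X_-$ are Stein fillings of the same contact manifold. As shown in \cite[Section~6]{Ba}, it gives $X$ a nicely folded K\"ahler structure.

\begin{theorem}\label{decomposition}
Let $X_0$ and $X_1$ be homeomorphic closed simply-connected $4$--manifolds. There are Stein fillings $X_+$ and $X_-$ of the same contact $3$--manifold, and a contact involution $\tau$ of that manifold, such that
\[
X_0\cong X_+\cup -X_-,\qquad X_1\cong X_+^\tau\cup -X_- .
\]
The piece $X_-$ is simply-connected. Furthermore:
\begin{enumerate}
\item If $b_2^-(X_0)$ is even, then $X_+$ is contractible and $X_+^\tau\cup -X_+\cong S^4$.
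\item If $b_2^-(X_0)$ is odd, then $X_+$ is homotopy equivalent to $S^1$. In this case $X_0$ has no K\"ahler decomposition with $X_+$ contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\sigma$, $\chi$ and $b^-$ for the invariants of $X_0$. Let $\epsilon\in\{0,1\}$ be the parity of $b^-$. We will use the identity
\begin{equation}\label{identity}
3\sigma-2\chi=\sigma-4b^--4 .
\end{equation}

Start with $C$, $\tau$ and $N$ from Theorem~\ref{cork}. If $\epsilon=0$, put $V=C$. If $\epsilon=1$, let $V$ be $C$ with one $\tau$--invariant Weinstein $1$--handle attached, and remove a neighborhood of a boundary-parallel arc from $N$ to accommodate this handle. This changes $N$ to $N\natural S^2\times D^2$.

In either case $V$ is a Stein filling of a contact manifold $(Y,\xi)$ with a contact involution $\tau$, the manifold $N$ is a simply-connected $2$--handlebody, and
\[
X_0\cong V\cup -N,\qquad X_1\cong V^\tau\cup -N .
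\]
We have $H^2(V)=0$, $\chi(V)=1-\epsilon$ and $H^2(Y)\cong\Z^\epsilon$.

We first match the contact structures in the overtwisted setting. There is a characteristic class $c\in H^2(X_0;\Z)$ with
\[
c^2=\sigma-4(b^-+\epsilon).
\]
To see this, recall that by Donaldson's theorem \cite{Do} and the classification of indefinite forms, the intersection form is either diagonal or is even with a hyperbolic summand. In the diagonal case, which includes the zero form, give $c$ the coefficient $3$ on $(b^-+\epsilon)/2$ of the negative generators and $1$ on all other generators. In the even case, the required value is divisible by $8$, and twice a suitable vector of the hyperbolic summand realizes it.

The restriction of $c$ to $N$ vanishes on $Y$. In the orientation of $N$ its square is $-c^2$, while $\sigma(N)=-\sigma$ and $\chi(N)=\chi-1+\epsilon$. Lemma~\ref{realize} gives an overtwisted contact structure $\eta$ on $Y$ and a knot $b$ which is a Stein link for $(N,\eta)$. We have $\pi_1(N_b)\cong\Z$, generated by the meridian of $b$. Moreover $c_1(\eta)=0$, and by \eqref{identity},
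\[
d_3(\eta)=\tfrac14\bigl(-c^2+3\sigma-2\chi+2(1-\epsilon)\bigr)+\delta=-\tfrac12(1-\epsilon)+\delta .
\]
This equals $d_3(\xi\#\xi_*)$. By Theorem~\ref{classification}, after an isotopy we may assume that $\eta=\xi\#\xi_*$.

Form the connected sum with $(S^3,\xi_*)$ in a Darboux ball $O\subset Y$ with $O\cap\tau(O)=\emptyset$. Let $a$ be the unknot $U$ in this summand. It is a Stein link for both $(V\natural D^4,\eta)$ and $(V^\tau\natural D^4,\eta)$. In both cases its exterior is obtained by attaching a Weinstein $1$--handle $h$ in $O$.

We have $\pi_1(Y\setminus a)=\pi_1(Y)*\langle\mu\rangle$, where $\mu$ is the meridian of $a$. By Lemma~\ref{finger}, we may assume that $b$ is disjoint from $a$ and represents $g\mu$ for some $g\in\pi_1(Y)$. Let $K=h\cup H_b$. By Lemma~\ref{exchange}, the manifolds $V\cup K$, $V^\tau\cup K$ and $N(b|a)$ are Stein fillings of the same contact manifold, and
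\[
X_0\cong(V\cup K)\cup -N(b|a),\qquad X_1\cong(V^\tau\cup K)\cup -N(b|a).
\]
The knot $a$ bounds a disk in $Y$ which meets $b$ algebraically once. So $a$ generates $\pi_1(N_b)$, and $N(b|a)$ is simply-connected.

It remains to restore the symmetry. Regard $b$ as a Legendrian knot in $\partial(V\cup h)$, and move it off the Darboux ball $\tau(O)$ by a contact isotopy. Attach a second Weinstein $1$--handle $\tau(h)$ in $\tau(O)$, and extend $\tau$. After a small Legendrian perturbation, $b$ is disjoint from $\tau(b)$. Put $K'=\tau(h)\cup H_{\tau(b)}$, and define
\[
X_+=V\cup K\cup K',\qquad X_-=N(b|a)\cup K' .
\]
These are Stein fillings of the same contact manifold, and $\tau$ extends over $K\cup K'$ to a contact involution of it. By \eqref{equivariant}, $X_+^\tau=V^\tau\cup K\cup K'$.

The curve $\tau(b)$ runs algebraically once over $\tau(h)$. By Lemma~\ref{common}, adding $K'$ to both sides changes neither $X_0$ nor $X_1$. For the same reason $X_-$ is simply-connected. Since $b$ represents $g\mu$, each of the two $2$--handles cancels its $1$--handle up to homotopy, so $X_+$ is homotopy equivalent to $V$. If $\epsilon=0$, two applications of Lemma~\ref{common} give $X_+^\tau\cup -X_+\cong C^\tau\cup -C\cong S^4$.

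Finally, suppose that $X_0$ has a K\"ahler decomposition with $X_+$ contractible. The common boundary is a homology sphere, so $c_1(X_-)$ extends to a characteristic class $c$ of $X_0$. Computing $d_3$ from both sides gives
\[
-\tfrac12=\tfrac14\bigl(-c^2+3\sigma-2(\chi-1)\bigr).
\]
By \eqref{identity}, this says that $c^2=\sigma-4b^-$. As $c^2\equiv\sigma \pmod 8$, the number $b^-$ is even.
\end{proof}

\begin{corollary}\label{sphere}
Every homotopy $4$--sphere is diffeomorphic to $R^\rho\cup -R$, where $R$ is a contractible Stein domain and $\rho$ is a contactomorphism of $\partial R$ of order three.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{decomposition} to $X_0=S^4$ and the given homotopy sphere $X_1=\Sigma$. Then $V_0=X_+$, $V_1=X_+^\tau$ and $V_2=X_-$ are contractible Stein fillings of one contact manifold, and
\[
V_1\cup -V_2\cong\Sigma,\qquad V_2\cup -V_0\cong S^4,\qquad V_0\cup -V_1\cong S^4 .
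\]
Join $V_0$, $V_1$ and $V_2$ to the standard Stein ball by Weinstein $1$--handles, attached at three points that are permuted by multiplication with $e^{2\pi i/3}$. Use the same Darboux ball in the boundary of each $V_i$. Call the result $R$. The rotation extends to a contactomorphism $\rho$ of $\partial R$ that cyclically permutes the three summands. For one of the two directions of rotation, $R^\rho\cup -R$ is the connected sum of the three manifolds displayed above.
\end{proof}

The decomposition can also be read in terms of the folded Lefschetz fibrations of \cite{Ba}. These are pairs of positive allowable Lefschetz fibrations over the disk, one on $X_+$ and one on $X_-$, which induce the same open book.

\begin{corollary}
Any two homeomorphic closed simply-connected $4$--manifolds admit folded Lefschetz fibrations with the same open book and the same negative half. Their positive halves are two positive factorizations of the same mapping class, of equal length, with diffeomorphic total spaces that are contractible or homotopy circles.
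\end{corollary}

\begin{proof}
Each of the fillings $X_+$, $X_+^\tau$ and $X_-$ has a positive allowable Lefschetz fibration whose open book supports the contact structure on the boundary \cite{LP,AO,P}. By Giroux's theorem \cite{Gi}, the three open books agree after positive stabilizations, and these extend to the fibrations. The length of a factorization is determined by the page and the Euler characteristic of the total space.
\end{proof}

\begin{example}
Let $X_0=K3\,\#\,\overline{\CP}^2$ and $X_1=\#^3\CP^2\,\#^{20}\overline{\CP}^2$. These manifolds are homeomorphic but not diffeomorphic \cite{GS}, and $b_2^-=20$. They are therefore obtained by gluing one contractible Stein domain to one simply-connected Stein domain in two ways. The gluings differ by a contact involution, which cannot extend to a diffeomorphism of either piece. On the other hand, the $K3$ surface has $b_2^+=3$ and $b_2^-=19$. So it has no K\"ahler decomposition with a contractible piece on either side, although it has a decomposition into Stein pieces with one of them contractible \cite{AM}.
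\end{example}

\begin{remark}
The cork in Theorem~\ref{cork} is embedded smoothly, and we do not claim that it is a symplectic subdomain when $X_0$ is symplectic. If it were, regluing it by a contactomorphism would make $X_1$ symplectic as well, and this fails in the example above. We do not know whether two homeomorphic simply-connected symplectic $4$--manifolds, with corresponding Chern classes and symplectic classes, always differ by regluing a symplectically embedded contractible Stein domain.
\end{remark}

\end{document}
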